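\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title[Lost factors of A-polynomials]{Tangle sums, ribbon concordance and lost factors of A-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa, Mattman and Shimokawa proved that, if $N(S)$ is a split link, then the factors of
the A-polynomial of $N(T)$ that involve $L$ divide the A-polynomial of $N(S+T)$.
We extend this to boundary links and to all factors, apart from the cyclotomic factors of an
explicit product of two Alexander polynomials. We then prove that this exception cannot be
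removed. It follows that ribbon concordance does not imply divisibility of A-polynomials, and
we show that divisibility fails even for factors that involve $L$.
We also determine which irreducible polynomials in $M$ alone divide the A-polynomial of some knot.
\end{abstract}

\maketitle

\section{Introduction}

The A-polynomial of Cooper, Culler, Gillet, Long and Shalen~\cite{CCGLS} records the
peripheral eigenvalues of the $SL(2,\C)$-representations of a knot group.
For a knot $K\subset S^3$, let $E_K\subset(\C^*)^2$ be the set of pairs $(L,M)$ that occur as the
eigenvalues of the longitude $\lambda$ and the meridian $\mu$ on a common eigenvector.
This is a constructible set of dimension one, and $A_K(L,M)$ is the primitive square-free
integer polynomial defining the one-dimensional part of its closure. (We keep the factor $L-1$.)
Thus an irreducible curve lies in $\{A_K=0\}$ exactly when it contains infinitely many points of
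$E_K$, and then all but finitely many of its points are in $E_K$.

One A-polynomial is known to yield a factor of another when there is an epimorphism preserving
peripheral structure~\cite{SW}, and for satellite knots~\cite{NiZ}.
Ishikawa, Mattman and Shimokawa~\cite{IMS} found a different source of factors.
Write $S+T$ for the sum of two tangles, $N(\cdot)$ and $D(\cdot)$ for the numerator and
denominator closures, and $A_K^\circ$ for $A_K$ with its factors in $M$ alone removed.
Their main theorem \cite[Theorem~2]{IMS} says that if $N(T)$ and $N(S+T)$ are knots and $N(S)$ is a
split link, then
\begin{equation}\label{eq:IMS}
A^\circ_{N(T)}(L,M)\mid A_{N(S+T)}(L,M).
\end{equation}

Two questions suggest themselves. Can $A^\circ$ be replaced by $A$ in~\eqref{eq:IMS}?
And does the divisibility extend from tangle sums to ribbon concordances?
We answer both.

Our first result weakens the hypothesis of~\eqref{eq:IMS} and strengthens its conclusion.
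A link is a \emph{boundary link} if its components bound disjoint Seifert surfaces; a split link of two
components is an example. Let $H_n$ and $V_n$ be the horizontal and vertical twist tangles with $n$ half twists.
When $N(S)$ has two components and $S$ has no closed component, $D(S)$ and $N(S+H_1)$ are knots,
and we denote the product of their Alexander polynomials by
\[
\delta_S(t)=\Delta_{D(S)}(t)\,\Delta_{N(S+H_1)}(t).
\]

\begin{thm}\label{thm:div}
Let $N(T)$ and $N(S+T)$ be knots and let $N(S)$ be a two-component boundary link. Then
\[
A_{N(T)}(L,M)\mid \delta_S(M^2)\,A_{N(S+T)}(L,M).
\]
If no root of $\delta_S$ is a root of unity, then $A_{N(T)}(L,M)\mid A_{N(S+T)}(L,M)$.
\end{thm}

The next result shows that factors in $M$ alone exist, and lists them.

\begin{thm}\label{thm:vert}
Let $\zeta\in\C^*$. There is a knot $J$ such that $M-\zeta$ divides $A_J(L,M)$ if and only if
$\zeta$ is a root of unity other than $\pm1$.
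\end{thm}

Taking $\zeta=i$ gives a knot with a $\frac10$-curve, which answers the question on non-integral
$r$-curves in \cite[Section~4.2]{IMS}. The theorem also shows that the factor $1-M^2$, quoted
there from a computer calculation for $9_{38}$, is not a factor of the A-polynomial as defined above.

Let $R=V_3$, let $\bar R$ be its mirror image, and put $B=\bar R+R$. The link $N(B)$ is trivial,
and most of the examples in \cite[Table~1]{IMS} have $S=B$.
Already for this tangle, the exception in Theorem~\ref{thm:div} occurs.

\begin{thm}\label{thm:sharp}
There is a tangle $T$ such that $K_0=N(T)$ and $K_1=N(B+T)$ are knots and $M^4-M^2+1$ divides
$A_{K_0}$ but not $A_{K_1}$. In particular, $A^\circ$ cannot be replaced by $A$ in~\eqref{eq:IMS}.
\end{thm}

Write $K_0\le K_1$ if there is a ribbon concordance from $K_1$ to $K_0$ in the sense of
Gordon~\cite{Gordon}, that is, if for some $n$ there are $n$ oriented band moves taking $K_1$ to the split union of $K_0$
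and an $n$-component unlink. For instance $N(T)\le N(B+T)$.
The Alexander polynomial~\cite{Gilmer}, knot Floer homology~\cite{Zemke} and, for fibered knots,
simplicial volume~\cite{AR} are monotone for this relation.
Representations into compact connected Lie groups extend over the exterior of the concordance
\cite[Proposition~2.1]{DLVW}, so an irreducible factor of $A_{K_0}$ with infinitely many points coming from $SU(2)$
divides $A_{K_1}$. Agol \cite[Section~3]{Agol} suggested that, granting a conjecture of Chinburg, Reid and Stover,
this might apply to the main component of a hyperbolic knot.
For the whole polynomial, Theorem~\ref{thm:sharp} shows that monotonicity fails.
Passing to $A^\circ$ does not restore it. Let $\Wh(K)$ be the untwisted Whitehead double of $K$, with the sign of
the clasp fixed as in Section~\ref{sec:ribbon}.

\begin{thm}\label{thm:ribbon}
The knots of Theorem~\ref{thm:sharp} satisfy $K_0\le K_1$ and $\Wh(K_0)\le\Wh(K_1)$, but
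$A^\circ_{\Wh(K_0)}\nmid A_{\Wh(K_1)}$. More precisely, every irreducible factor over $\C$ of
\[
F(L,M)=(M^4-\sqrt3\,M^2+1)(LM^2+1)^2-L(M^4-1)^2
\]
divides $A^\circ_{\Wh(K_0)}$, and none divides $A_{\Wh(K_1)}$.
\end{thm}

Our examples are built by satellite operations, and they do not decide Agol's suggestion about hyperbolic knots.

Sections~\ref{sec:div}--\ref{sec:ribbon} contain the proofs of Theorems~\ref{thm:div}--\ref{thm:ribbon}, in that order.
Section~\ref{sec:ex} gives two examples and the questions that remain open.

\section{Proof of Theorem~\ref{thm:div}}\label{sec:div}

We first fix notation for the whole paper. All tangles consist of two arcs.
A \emph{representation} of a tangle or link is a homomorphism from the fundamental group of its complement
to $SL(2,\K)$. Here $\K=\C$, except in Section~\ref{sec:sharp}, where $\K$ may be any field containing $\C$.
We use Wirtinger generators and do not distinguish an element from its image.

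For a tangle $P$, let $p_1,p_2,p_3,p_4$ be the meridians at the NW, NE, SE and SW ends, each end being
oriented outwards. Then $p_1p_2p_3p_4=I$. We call $(p_1,p_2,p_3,p_4)$ the \emph{boundary} of the representation,
and we define the side and top elements and their traces by
\[
g_P=p_4p_1,\qquad h_P=p_1p_2,\qquad \sigma_P=\tr g_P,\qquad \tau_P=\tr h_P .
\]
A representation of $P$ extends to $D(P)$ exactly when $g_P=I$, and to $N(P)$ exactly when $h_P=I$.
Let $P*P'$ be the vertical sum, with $P$ on top. Ends that are joined have inverse meridians, so
\[
g_{P+P'}=g_P=g_{P'},\qquad h_{P*P'}=h_P=h_{P'},\qquad g_{P*P'}=g_{P'}g_P .
\]
We choose the signs of crossings so that $P+H_1$ has boundary $(p_1,p_3,p_3^{-1}p_2p_3,p_4)$, and so that
upward oriented meridians $(a,b)$ at the top of $V_1$ become $(aba^{-1},a)$ at the bottom.
Hence $V_{2n}$ conjugates both meridians by $(ab)^n$.

Suppose that an oriented strand has initial meridian $m$ and terminal meridian $m'$.
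Its \emph{holonomy} is the signed product $w$ of the generators passing over it, ordered so that $m'=wmw^{-1}$.
The holonomy around a closed component is $\lambda^{\pm1}\mu^k$, where the sign is a fixed convention
and $k$ depends only on the diagram.

For $p,q\in SL(2,\K)$ we have $p+p^{-1}=(\tr p)I$ and $\det(p-q)=2-\tr p^{-1}q$.
If $\tr p=\tr q=x$, then
\begin{equation}\label{eq:comm}
\tr[p,q]-2=(\tr pq-2)(\tr pq+2-x^2),
\end{equation}
and this vanishes exactly when the pair $(p,q)$ is reducible.

\begin{lemma}\label{lem:root}
If $M-\zeta$ divides $A_K$, then $\zeta$ is a root of unity other than $\pm1$.
\end{lemma}

\begin{proof}
The roots of the edge polynomials of the Newton polygon of $A_K$ are roots of unity~\cite{CCGLS}, and $\zeta$ is
such a root. If $M=\pm1$ and $L\ne\pm1$, then $\mu$ commutes with a matrix with distinct eigenvalues,
so $\mu=\pm I$. The representation is then central and $L=1$, a contradiction.
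\end{proof}

We pass through a free group as in \cite[Section~3]{IMS}. The new point is to identify the values of $M$ at
which the extension can fail.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Disjoint connected Seifert surfaces for $N(S)$ define a map from its complement to a wedge of two circles.
This gives an epimorphism $\varphi$ from the group of $N(S)$ to a free group $\langle\alpha,\beta\rangle$ that kills
both longitudes and takes the meridians of the two components to conjugates of $\alpha^{\pm1}$ and $\beta^{\pm1}$.
The strands of $S$ join NW to NE and SW to SE. After composing with an automorphism, we may assume that
$\varphi(p_1)=\alpha$ and $\varphi(p_4)=c\beta c^{-1}$ for a word $c=c(\alpha,\beta)$.

Let $\rho_0$ be a representation of $N(T)=N(H_0+T)$ with eigenvalues $(L,M)$, where $M\ne\pm1$ and
$\delta_S(M^2)\ne0$. Let $a$ and $b'$ be the meridians $p_1$ and $p_4$ of $H_0$.
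We may assume that $a=\diag(M,M^{-1})$. We claim that there is $b\in SL(2,\C)$ with
\begin{equation}\label{eq:solve}
c(a,b)\,b\,c(a,b)^{-1}=b'.
\end{equation}

Suppose first that $(a,b')$ is irreducible. For $b$ of trace $M+M^{-1}$, the trace of $acbc^{-1}$ is a polynomial
in $z=\tr ab$, and $z$ takes every complex value. The choices $b=a^{\pm1}$ show that this polynomial fixes the
distinct numbers $M^2+M^{-2}$ and $2$. It is therefore surjective, so for some $b$ the pairs $(a,cbc^{-1})$ and $(a,b')$
have the same character. They are then conjugate by a matrix commuting with $a$, and conjugating $b$ by this matrix
gives~\eqref{eq:solve}.

Suppose next that $(a,b')$ is reducible. Then $b'=a^\epsilon+r'\mathbf n$, where $\epsilon=\pm1$ and $\mathbf n$ is one of the two
off-diagonal elementary matrices. For $b=a^\epsilon+r\mathbf n$ we have $cbc^{-1}=a^\epsilon+\kappa r\mathbf n$ with $\kappa$
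independent of $r$, so it is enough to show that $\kappa\ne0$.
If $\kappa=0$, then $r=1$ gives, through $\varphi$, a reducible non-abelian representation of $S$ with boundary
$(a,a^{-1},a^{-\epsilon},a^\epsilon)$. It extends to $D(S)$ if $\epsilon=-1$ and to $N(S+H_1)$ if $\epsilon=1$.
By the theorem of Burde and de Rham (see \cite[Section~6.1]{CCGLS}), a knot with a reducible non-abelian representation
of meridional eigenvalue $M$ has $\Delta(M^2)=0$. This contradicts $\delta_S(M^2)\neq0$ and proves the claim.

Composing $\varphi$ with $\alpha\mapsto a$, $\beta\mapsto b$ gives a representation of $S$ with the same boundary as that of $H_0$.
Together with $\rho_0$ on $T$, it defines a representation $\rho_1$ of $N(S+T)$.
Since $\varphi$ kills the longitudes, the holonomy of each strand of $S$ is a fixed power of its meridian.
Hence $\rho_1$ has eigenvalues $(LM^k,M)$, with $k$ depending only on the diagram.
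If $\rho_0$ is abelian we can take $b=b'$, and then $\rho_1$ is abelian too. Doing this for generic $M$ shows that $k=0$.

Thus every point of $E_{N(T)}$ with $M\ne\pm1$ and $\delta_S(M^2)\ne0$ lies in $E_{N(S+T)}$.
Both assertions now follow from Lemma~\ref{lem:root}.
\end{proof}

\section{Proof of Theorem~\ref{thm:vert}}\label{sec:vert}

The group of $R=V_3$ is free on $a=p_1$ and $b=p_2$, and $g_R=aba(bab)^{-1}$.
The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
aba=\tau_Ra-b^{-1},\qquad bab=\tau_Rb-a^{-1}.
\end{equation}
If $\tr a=\tr b$, it follows that
\begin{equation}\label{eq:braid}
aba-bab=(\tau_R-1)(a-b).
\end{equation}
In particular $\tau_R=1$ implies $g_R=I$.

The tangle $B$ is the double of $R$ along its left side. So a representation of $B$ is a triple $(a,b_1,b_2)$
such that the representations $(a,b_1)$ and $(a,b_2)$ of $R$ have the same side element. That element is $g_B$,
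and the top meridians of $B$ are $p_1=b_1^{-1}$ and $p_2=b_2$.

We use $B$ to join the components of a link without losing its representations.
Rational tangles have been used in a similar way to produce large character varieties by
Paoluzzi and Porti~\cite{PP} and by Choi, Porti and Yoon~\cite{CPY}.
Fix $\zeta\ne\pm1$ and consider representations in which all meridians have eigenvalues $\zeta^{\pm1}$.
The \emph{$L$-value} of a component is the eigenvalue of its longitude on the $\zeta$-eigenline of its meridian.
It does not depend on the orientation.

\begin{lemma}\label{lem:join}
Suppose that a link diagram contains a tangle $V_0$ whose strands lie on different components, and replace $V_0$ by $B$.
Every representation of the old link that is irreducible on $V_0$ gives a representation of the new link that is unchanged
outside $B$. The $L$-value of the joined component is the product of the two old $L$-values and a number from a finite set
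that depends only on $\zeta$ and the diagram. The other $L$-values are unchanged.
\end{lemma}

\begin{proof}
Let $(b_1^{-1},b_2,b_2^{-1},b_1)$ be the boundary of $V_0$.
The equations $\tr a=\zeta+\zeta^{-1}$ and $\tr ab_1=\tr ab_2=1$ define an affine line of $2\times2$ matrices $a$, with
direction $b_1b_2-b_2b_1$. This direction has determinant $2-\tr[b_1,b_2]\ne0$, so the line contains a matrix of determinant~$1$.
By~\eqref{eq:braid}, $(a,b_1,b_2)$ is a representation of $B$ with $g_B=I$, and it has the same boundary as $V_0$.

The joined component runs once around each old component and once along each strand of $B$.
The holonomies of the two strands of $B$ compose to the holonomy around $D(B)$.
So, up to a fixed power of $\zeta$, the extra factor is the $L$-value of $D(B)=D(\bar R)\#D(R)$.
This is the product of the $L$-values of the two trefoils. Each of these is determined up to inversion by the character
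of $(a,b_i)$, which is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vert}]
One implication is Lemma~\ref{lem:root}. For the other, let $\zeta^n=1$ with $n>0$ and $\zeta\ne\pm1$.
Let $\mathcal V$ be an unknotted solid torus, $U_0\subset\mathcal V$ a knot of winding number $n$, and $U_1,U_2$ two parallel
cores of the complementary solid torus. The complement of $\mathcal V\cup U_1\cup U_2$ has group
$\langle x_1,x_2\rangle\times\langle\mu_{\mathcal V}\rangle$. Here $x_i$ is a meridian of $U_i$, the longitude of $U_i$ is $\mu_{\mathcal V}$,
and $\lambda_{\mathcal V}=x_1x_2$.

For all but finitely many $z\in\C^*$ there is an irreducible pair $(x_1,x_2)$ with $\tr x_i=\zeta+\zeta^{-1}$ and
$x_1x_2=\diag(z,z^{-1})$. Put $\mu_{\mathcal V}=I$. On $\mathcal V\setminus U_0$ take the abelian representation that sends
$\lambda_{\mathcal V}$ to $\diag(z,z^{-1})$ and the meridian of $U_0$ to $y=\diag(\zeta,\zeta^{-1})$.
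It sends $\mu_{\mathcal V}$ to $y^n=I$, so the two representations agree on $\partial\mathcal V$.
The resulting representation of $U_0\cup U_1\cup U_2$ has $L$-values $z^n,1,1$.

Each pair $(y,x_i)$ is irreducible, since an eigenvector of $y$ is an eigenvector of $x_1x_2$.
Choose disjoint arcs from $U_0$ to $U_1$ and $U_2$ whose end meridians are these pairs, and apply Lemma~\ref{lem:join} in a neighborhood
of each arc. We obtain a knot $J$ with infinitely many $L$-values at $M=\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section $\omega=e^{\pi i/6}$, whose minimal polynomial is $M^4-M^2+1$. The meridians of all tangles have trace
$\omega+\omega^{-1}=\sqrt3$. Note that $\omega^2+\omega^{-2}=1$.
For any tangle, the traces $X=\tr p_1p_2$, $Y=\tr p_2p_3=\tr p_4p_1$ and $Z=\tr p_1p_3$ then satisfy Fricke's relation (see~\cite{Goldman})
\begin{equation}\label{eq:fricke}
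X^2+Y^2+Z^2+XYZ=6(X+Y+Z)-17.
\end{equation}

We will construct a tangle $Q_0$ with a special representation that disappears when $B$ is inserted.
We will then close up $Q_0$ in such a way that the factor $M-\omega$ is present exactly when such a representation exists.

\begin{lemma}\label{lem:RB}
\textup{(1)} For a representation of $R$ we have $\sigma_R-2=(1-\tau_R)^3$.
Hence the conditions $\sigma_R=2$, $\tau_R=1$ and $g_R=I$ are equivalent.

\textup{(2)} For a representation of $B$ with $b_1\ne b_2$, either $\sigma_B\in\{1,2\}$, or $\tau_B\ne-1$ and
\begin{equation}\label{eq:B}
\sigma_B=2+\Bigl(\frac{2-\tau_B}{1+\tau_B}\Bigr)^3.
\end{equation}
In particular, if $\tau_B\in\Q\setminus\{2\}$ then $\sigma_B\in\Q$.
\end{lemma}

\begin{proof}
(1) We have $\det(aba-bab)=2-\sigma_R$ and $\det(a-b)=2-(3-\tau_R)=\tau_R-1$. Take determinants in~\eqref{eq:braid}.

(2) Write $g=g_B$ and $\sigma=\sigma_B$, and assume that $\sigma\ne1,2$. Put $\tau_i=\tr ab_i$ and $u_i=1-\tau_i$, so that
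$u_i^3=\sigma-2\ne0,-1$. Let $q=ga^{-1}$, which is the SW meridian of $R$, and let $G_i=\tau_ig-I$.
By~\eqref{eq:CH}, the equation $g\,b_iab_i=ab_ia$ becomes
\[
G_ib_i=\tau_ia-q^{-1}.
\]
Since $\det G_i=\tau_i^2-\sigma\tau_i+1=u_i^2(u_i^2-u_i+1)\ne0$, the hypothesis $b_1\ne b_2$ gives $u_1\ne u_2$.
Let $v$ be the third cube root of $\sigma-2$. Then $u_1+u_2=-v$ and $u_1u_2=v^2$, so
\[
(\tau_2-\tau_1)^2=-3v^2,\qquad \det G_1G_2=v^4(1+v^3)(1+v).
\]
The matrices $G_1$ and $G_2$ commute, and therefore
\[
G_1G_2(b_1-b_2)=(\tau_2-\tau_1)(a-qaq^{-1}).
\]
Here $\det(b_1-b_2)=2-\tau_B$, and~\eqref{eq:comm} gives
$\det(a-qaq^{-1})=-(\sigma-2)(\sigma-1)=-v^3(1+v^3)$.
Taking determinants, we find $(1+v)(2-\tau_B)=3v$, that is, $2-\tau_B=v(1+\tau_B)$. This gives $\tau_B\neq-1$ and~\eqref{eq:B}.
For the last assertion, note that $b_1=b_2$ implies $\tau_B=2$.
\end{proof}

We now construct the knots. Let $B_1$ and $B_2$ be copies of $B$. Let $B_2'$ be obtained by rotating $B_2$ a quarter turn
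counterclockwise and then adding $H_1$ on the right. If $B_2$ has boundary $(q_1,q_2,q_3,q_4)$, then the rotated tangle has boundary
$(q_2,q_3,q_4,q_1)$, and $B_2'$ has top meridians $q_2,q_4$. Hence
\begin{equation}\label{eq:rot}
g_{B_2'}=h_{B_2},\qquad\text{and}\qquad (\tau_{B_2},\sigma_{B_2},\tau_{B_2'})\ \text{satisfies~\eqref{eq:fricke}.}
\end{equation}

By Theorem~\ref{thm:vert}, we can fix a knot $J$ such that $M-\omega^2$ divides $A_J$.
Let $n_1,n_2,n_3$ be integers, to be chosen later, with $3\mid n_1$.
Let $W$ consist of two parallel copies of a vertical arc tied in the knot $J$, followed below by $V_{2n_3}$.
A representation of $W$ amounts to a representation of $J$ together with top meridians $p_1,p_2$ such that $p_1p_2=\mu_J$.
Up to powers of their meridians, both strands have the same downward holonomy $\ell=\lambda_J^{\pm1}\mu_J^k$, for a fixed $k$. Thus
\begin{equation}\label{eq:W}
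p_4^{-1}=\ell p_1\ell^{-1},\qquad p_3^{-1}=\ell p_2\ell^{-1},\qquad \ell h_W=h_W\ell .
\end{equation}
Define
\begin{gather*}
P_0=B_1*V_{2n_1},\qquad P_1=B_1*B_2'*V_{2n_1},\\
Q_i=R+P_i+H_{2n_2+1},\qquad K_i=D(Q_i*W)\qquad(i=0,1).
\end{gather*}
The strands of $P_i$, and also those of $Q_i$, join NW to NE and SW to SE. So $K_i$ is a knot, and it passes through the two strands
of $W$ in opposite directions. Replacing $B_2$ by $H_0$ turns $B_2'$ into $V_0$, and so turns $K_1$ into $K_0$.
Hence $K_0=N(T)$ and $K_1=N(B+T)$, where $T$ is the tangle complementary to $B_2$.

\begin{lemma}\label{lem:flip}
The tangle $Q_0$ has a representation over $\C$ with boundary of the form $(a,a,a^{-1},a^{-1})$.
The tangle $Q_1$ has no such representation over any field $\K\supset\C$.
\end{lemma}

\begin{proof}
Two observations apply to both tangles. If $g_P=I$, then adding an odd horizontal twist to $P$ inverts $p_2$ and $p_3$.
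If $\tau_P=1$, then $h_P^3=-I$, so placing $V_{2n_1}$ below $P$ does not change its boundary.

For $Q_0$, take
\[
a=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}\omega&1\\0&\omega^{-1}\end{pmatrix},\qquad
c=\begin{pmatrix}\omega^{-1}&0\\-1&\omega\end{pmatrix}.
\]
Then $\tr ab=\tr cb=\tr ca^{-1}=1$. The representation $(a,b)$ of $R$ has boundary $(a,b,b^{-1},a^{-1})$,
and the representation $(c,b,a^{-1})$ of $B_1$ has boundary $(b^{-1},a^{-1},a,b)$.
By the two observations, they combine to give the required representation.

Suppose that $Q_1$ has such a representation, and let $(a,b)$ be its restriction to the summand $R$.
Then $g_R=g_{P_1}=I$, so $\tr ab=1$ by Lemma~\ref{lem:RB}(1).
The top meridians of $P_1$ are $b^{-1}$ and $a^{-1}$. Hence $\tau_{B_1}=\tau_{B_2'}=1$, and
the second observation gives $g_{B_2'}g_{B_1}=I$.

Put $X=\tau_{B_2}$ and $Y=\sigma_{B_2}$. By~\eqref{eq:rot} we have $X=\sigma_{B_1}$, which is rational by Lemma~\ref{lem:RB}(2).
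Relation~\eqref{eq:fricke} with $Z=1$ reads
\[
(X-2)^2+(X-2)(Y-2)+(Y-2)^2=0 .
\]
If $X\ne2$, then $Y$ is rational by Lemma~\ref{lem:RB}(2), and the left side is positive. So $X=2$, and then $Y=2$.

Lemma~\ref{lem:RB}(1) now gives $g_{B_1}=g_{B_2}=I$, and so $h_{B_2}=g_{B_2'}=I$ as well.
Thus $B_2$ has boundary of the form $(q,q^{-1},q,q^{-1})$, and the two top meridians of $B_2'$ are equal.
Since $g_{B_1}=I$, the same is true of $B_1$. So the representation $(c,b_1,b_2)$ of $B_1$ has $b_2=b_1^{-1}$, whence
$\tr cb_1+\tr cb_2=3$. But $g_{B_1}=I$ forces $\tr cb_1=\tr cb_2=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:K0}
For every choice of $n_1,n_2,n_3$ with $3\mid n_1$, the polynomial $M-\omega$ divides $A_{K_0}$.
\end{lemma}

\begin{proof}
Fix the above representation of $Q_0$. For infinitely many $z$ there is a representation of $J$ with $\mu_J=a^2$ and
$\ell=\diag(z,z^{-1})$. Taking $p_1=p_2=a$ in $W$, we obtain from~\eqref{eq:W} a representation of $K_0$.
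The upward strand of $W$ has meridian $a$ and holonomy $\ell^{-1}$, and the downward strand has meridian $a^{-1}$ and holonomy $\ell$,
up to fixed powers of $a$. In both cases the holonomy acts on the $\omega$-eigenline of the meridian by $z^{-1}$.
The holonomies in $Q_0$ do not depend on $z$. So $L$ is a constant times $z^{\pm2}$ and takes infinitely many values.
\end{proof}

It remains to exclude all curves of representations of $K_1$ with $M=\omega$ and $L$ non-constant.
The twists are there to make three traces constant. The proof uses the familiar symplectic property of peripheral
eigenvalues (compare~\cite{NZ}), which we derive in the form needed.

\begin{lemma}\label{lem:twist}
The integers $n_1,n_2,n_3$, with $3\mid n_1$, can be chosen so that $\tau_{P_1}$, $\sigma_{Q_1}$ and $\tau_{Q_1}$ take only finitely many values
on the complex representations of $K_1$ with meridional trace $\sqrt3$.
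\end{lemma}

\begin{proof}
Take the knot $K_1$ with $n_1=n_2=n_3=0$ and add three unknotted circles around the places where the twists are to be inserted.
Let $\mathcal X$ be the exterior of this link, and let $\mu_j,\lambda_j$ be the meridian and longitude of the $j$th circle.
A representation of $K_1$ restricts to one of $\mathcal X$ with $\mu_j\lambda_j^{\pm n_j}=I$, the signs being fixed. The traces of
$\lambda_1,\lambda_2,\lambda_3$ are the three traces in the statement.

Let $E\subset(\C^*)^6$ be the constructible set of tuples $(m_j,l_j)_{j=1}^3$, where $(m_j,l_j)$ are the eigenvalues of $(\mu_j,\lambda_j)$ on a common eigenvector,
in a representation of $\mathcal X$ for which the meridian of the knot has trace $\sqrt3$.
Call a constructible subset of $(\C^*)^{2r}$ \emph{isotropic} if $\sum_j d\log m_j\wedge d\log l_j$ vanishes on every smooth
locally closed subvariety contained in it.

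The set $E$ is isotropic. Indeed, near a generic point, such a subvariety lifts to a holomorphic family of representations with a chosen
invariant line for each boundary torus. Two tangent vectors $\xi,\eta$ then give classes in $H^1(\mathcal X;\mathfrak{sl}_2)$, and
$\tr(\xi\cup\eta)\in H^2(\mathcal X;\C)$ vanishes on $[\partial\mathcal X]$. On each torus the family can be conjugated into upper triangular matrices,
where the trace form sees only the diagonal. So the $j$th torus contributes $2(d\log m_j\wedge d\log l_j)(\xi,\eta)$, up to an overall sign.
The torus of the knot contributes zero because its meridional eigenvalue is constant.

Let $\pi$ be the projection that forgets $(m_1,l_1)$. Partition $E$ into finitely many smooth irreducible locally closed pieces on which
$d\pi$ has constant rank. If $d\pi$ is injective on a piece, then $\pi$ has finite fibers on it. Otherwise, pairing tangent vectors with a non-zero
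vector in $\ker d\pi$ shows that the projection of the piece to the $(m_1,l_1)$-plane has rank one, so its image lies in a curve.
Choose $n_1\in3\mathbb Z$ such that the irreducible curve $m_1l_1^{\pm n_1}=1$ is not a component of any of these finitely many curves.
Then $\pi$ has finite fibers on $E\cap\{m_1l_1^{\pm n_1}=1\}$. The image of this set is again isotropic, since
$d\log m_1\wedge d\log l_1$ vanishes on the set. Repeating the argument, we choose $n_2$ and then $n_3$ so that only finitely many points of $E$
satisfy all three equations.
\end{proof}

Fix $n_1,n_2,n_3$ as in Lemma~\ref{lem:twist}. We will measure the growth of $L$ on a tree, following
Culler and Shalen~\cite{CS} and the root of unity argument of~\cite{CCGLS}.

Let $\K$ be the function field of a complex curve, let $\nu$ be the valuation at a point of its smooth projective model, and let $\varpi$ be a uniformizer.
The group $SL(2,\K)$ acts on the tree of homothety classes of lattices in $\K^2$.
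If finitely many matrices and their pairwise products have traces in the valuation ring, then they preserve a common lattice
\cite[I.6.5 and II.1.3]{Serre}.
Given a representation over $\K$, call a tangle $P$ \emph{bounded} if its four boundary meridians preserve a lattice.
By~\eqref{eq:fricke}, $P$ is bounded whenever $\sigma_P,\tau_P\in\C$.

If a meridian $m$ preserves a lattice $\Lambda$, let $\Lambda_m$ be the intersection of $\Lambda$ with the $\omega$-eigenline of $m$.
The eigenprojections of $m$ lie in $\C[m]$, so $\Lambda=\Lambda_m\oplus\Lambda_{m^{-1}}$.
Now let $P$ be bounded and let $\Lambda$ be preserved by its boundary. For a strand with initial meridian $m$, terminal meridian $m'$ and holonomy $w$,
define $e\in\mathbb Z$ by
\[
w\Lambda_m=\varpi^e\Lambda_{m'} .
\]
Since $\det w=1$, we also have $w\Lambda_{m^{-1}}=\varpi^{-e}\Lambda_{m'^{-1}}$. Hence $e$ does not change when the strand is reversed.
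Nor does it change when $w$ is multiplied by a power of $m$. Let $d(P)$ be the sum of the numbers $e$ for the two strands.

\begin{lemma}\label{lem:d}
\textup{(1)} The number $d(P)$ does not depend on $\Lambda$.

\textup{(2)} Rotating $P$, or adding horizontal or vertical twists to it, affects neither boundedness nor $d(P)$.

\textup{(3)} If $P$, $P'$ and $P+P'$ are bounded, then $d(P+P')=d(P)+d(P')$. The same holds for $P*P'$.
\end{lemma}

\begin{proof}
(1) The fixed set of the boundary meridians is a subtree, so it is enough to compare invariant lattices
$\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. Each of the four meridians $m$, oriented along its strand, acts on $\Lambda/\Lambda'\cong\C$ by $\omega$ or $\omega^{-1}$.
In the first case $\Lambda'_m=\varpi\Lambda_m$, and in the second $\Lambda'_m=\Lambda_m$.
Suppose that the first case occurs at $r$ initial ends and $r'$ terminal ends. Then $d(P)$ changes by $r-r'$.
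The relation $p_1p_2p_3p_4=I$ gives $\omega^{2(r-r')}=1$. As $|r-r'|\le2$ and $\omega^2$ has order $6$, we get $r=r'$.

(2) These operations preserve the group generated by the boundary meridians, and the holonomies along the added twists lie in that group.

(3) Consider the left, middle and right pairs of meridians of $P+P'$. For each of the three tangles choose a vertex fixed by its boundary.
Each pair fixes two of these three vertices, and hence fixes their median. Compute all three numbers with a lattice representing the median.
Vertical sums are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A-polynomials have integer coefficients, so by Lemma~\ref{lem:K0} it is enough to show that $M-\omega$ does not divide $A_{K_1}$.
Suppose that it does. Then there is an irreducible curve of representations of $K_1$ with $\mu=\diag(\omega,\omega^{-1})$ on which $L$ is not constant.
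Consider the tautological representation over its function field $\K$, and let $\nu$ be the valuation at a pole of $L$.
By Lemma~\ref{lem:twist}, the traces $\tau_{P_1}$, $\sigma_{Q_1}=\sigma_{P_1}$ and $\tau_{Q_1}=\tau_W$ lie in $\C$.
Hence $P_1$ and $Q_1$ are bounded. So is $W$, which has the same ends as $Q_1$. Following the knot once around, we obtain
\begin{equation}\label{eq:total}
d(Q_1)+d(W)=\pm\nu(L)\ne0 .
\end{equation}

We first show that $d(Q_1)=0$. If a copy of $R$ or $\bar R$ has $\sigma\in\C$, then it has $\tau\in\C$ by Lemma~\ref{lem:RB}(1).
It is then bounded, and it has $d=0$ because its group is generated by boundary meridians.
By Lemma~\ref{lem:d}(3), a copy of $B$ with $\sigma_B,\tau_B\in\C$ also has $d=0$.

This applies to $B_2$. Indeed $\tau_{B_2'}=\tau_{P_1}\in\C$, so by~\eqref{eq:rot} each of $\sigma_{B_2}$ and $\tau_{B_2}$ is integral over the
$\C$-algebra generated by the other. If they were not both constant, then neither would be, and~\eqref{eq:B} would hold.
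But the right side of~\eqref{eq:B} has a pole at $\tau_B=-1$, so it is not integral over $\C[\tau_B]$.
Thus $d(B_2)=0$. By Lemma~\ref{lem:d}(2), the tangle $C=B_2'*V_{2n_1}$ is bounded and $d(C)=0$.

Next consider $P_1=B_1*C$, where $\tau_{B_1}=\tau_{P_1}\in\C$. If $b_1\ne b_2$ on $B_1$, then $\sigma_{B_1}\in\C$ by Lemma~\ref{lem:RB}(2), and
$d(P_1)=d(B_1)+d(C)=0$. If $b_1=b_2$, then by symmetry both strands of $B_1$ have trivial holonomy, and $h_{P_1}=I$.
The upper strand of $P_1$ lies in $B_1$ and contributes $0$. The lower strand has $m'=m$, so its contribution is the valuation of the eigenvalue of its holonomy
on the $\omega$-eigenline of $m$. That holonomy is the product of those of the two strands of $C$, so the valuation is $d(C)=0$.
In both cases $d(P_1)=0$, and therefore $d(Q_1)=d(R)+d(P_1)=0$.

By~\eqref{eq:total}, $d(W)\ne0$. Let $p_1,p_2$ be the top meridians of $W$, and let $\Lambda$ be preserved by the boundary of $W$.
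Orient both strands upwards and let $e_1,e_2$ be their contributions. By~\eqref{eq:W},
\[
\ell^{-1}\Lambda=\varpi^{e_j}\Lambda_{p_j}\oplus\varpi^{-e_j}\Lambda_{p_j^{-1}}\qquad(j=1,2).
\]
Comparing elementary divisors gives $|e_1|=|e_2|$. As $e_1+e_2\ne0$, we have $e_1=e_2\ne0$, and in particular $\ell\ne\pm I$.
The image of $\varpi^{|e_1|}\ell^{-1}\Lambda$ in $\Lambda/\varpi\Lambda$ is a line on which $p_1$ and $p_2$ have the same eigenvalue $\omega^{\pm1}$.
Hence $\tau_W\equiv1\pmod\varpi$. Since $\tau_W$ is constant, $\tau_W=1$.

By~\eqref{eq:comm}, $p_1$ and $p_2$ now have a common eigenline. The matrix $h_W=p_1p_2$ has distinct eigenvalues and commutes with $\ell$.
So $\ell$ preserves this line, and $\ell$ has distinct eigenvalues too. It follows that $g_W=\ell p_1^{-1}\ell^{-1}p_1$ has trace $2$.
But $g_W^{-1}=g_{Q_1}=g_R$, so $g_W=g_{Q_1}=I$ by Lemma~\ref{lem:RB}(1).
Thus $\ell$ commutes with $p_1$, and therefore with $p_2$. Hence $p_2=p_1^{\pm1}$, and $\tau_W=1$ forces $p_2=p_1$.
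The boundary of $Q_1$ is then $(p_1,p_1,p_1^{-1},p_1^{-1})$, which contradicts Lemma~\ref{lem:flip}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ribbon}}\label{sec:ribbon}

The standard two-bridge presentation of the group of the Whitehead link is
\[
\langle a,b\mid aw=wa\rangle,\qquad w=bab^{-1}a^{-1}b^{-1}ab .
\]
Here $a$ and $b$ are meridians, with longitudes $\lambda_a=a^{-1}w$ and, interchanging $a$ and $b$, $\lambda_b=[b^{-1}ab,a^{-1}]$.
We choose the sign of the clasp so that $\lambda_a$ is positively oriented; the other choice replaces $L$ by $L^{-1}$.
The exterior of $\Wh(K)$ is obtained by gluing the exterior of $K$ to the second boundary torus, with $\mu_K=\lambda_b^{\pm1}$ and $\lambda_K=b^{\pm1}$.
The representations of this link are well known, and we derive the two formulas that we need.

\begin{lemma}\label{lem:Wh}
Let $(L,M)\in(\C^*)^2$ with $M^2\ne1$ and $L\notin\{1,M^{-4},-M^{-2}\}$.
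The Whitehead link has a representation with $a=\diag(M,M^{-1})$ and $\lambda_a=\diag(L,L^{-1})$, and every such representation satisfies
\[
\tr\lambda_b=M^2+M^{-2}-\frac{L(M^4-1)^2}{M^2(LM^2+1)^2},\qquad
(\tr b)^2=\frac{(L+1)^2(LM^4-1)}{L(M^2-1)(LM^2+1)} .
\]
\end{lemma}

\begin{proof}
Let $a=\diag(M,M^{-1})$ and $b=(b_{ij})\in SL(2,\C)$. Put $x=\tr a$, $y=\tr b$, $z=\tr ab$ and
$\gamma=\tr[a,b]=2-(M-M^{-1})^2b_{12}b_{21}$. Expanding $w=ba(bab)^{-1}ab$ by the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:w}
w=(xy-z\gamma)\,b+(yz-x)I+(\gamma+1-y^2)\,a^{-1}.
\end{equation}

Take a representation as in the statement. Since $L\ne1$, the matrix $b$ is not diagonal, so $xy=z\gamma$.
The word $\lambda_ab^{-1}$ is the conjugate of $b^{-1}$ by $a^{-1}ba$. Equating their traces gives $b_{11}=L\beta$, where $\beta=b_{22}$.
Thus $y=(L+1)\beta$ and $z=(LM+M^{-1})\beta$. If $\beta=0$, then~\eqref{eq:w} gives $w=a^{-3}$ and $L=M^{-4}$, which is excluded.
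So $\beta\ne0$, and from $xy=z\gamma$ and $\det b=1$ we get
\begin{equation}\label{eq:gamma}
\gamma=\frac{(M^2+1)(L+1)}{LM^2+1},\qquad L\beta^2=\frac{LM^4-1}{(M^2-1)(LM^2+1)} .
\end{equation}
The second equation gives the formula for $(\tr b)^2$. The first gives the formula for $\tr\lambda_b$, since
$\tr\lambda_b-2=(\gamma-2)(\gamma+2-x^2)$ by~\eqref{eq:comm}.

Conversely, define $\beta$ by the second equation of~\eqref{eq:gamma} and take any $b\in SL(2,\C)$ with diagonal entries $L\beta,\beta$.
Then the first equation holds, so $xy=z\gamma$. By~\eqref{eq:w}, $w$ is diagonal, with upper left entry $yz-x+(\gamma+1-y^2)M^{-1}=LM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Attach a flat band to $B$ along the top of its diagram, from the NW end to the NE end.
After this band move the twists of $\bar R$ and $R$ cancel, leaving $H_0$ and a split unknot. Hence $K_0\le K_1$.
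To form the Whitehead doubles, take the blackboard parallel and put the clasp and the framing twists inside $T$.
The same twists serve for both knots, because $B$ has writhe zero.
Two parallel copies of the band take $\Wh(K_1)$ to the split union of $\Wh(K_0)$ and a two-component unlink. Hence $\Wh(K_0)\le\Wh(K_1)$.

Let $\Gamma\subset(\C^*)^2$ be an irreducible component of $\{F=0\}$, and let $M_*$ be a root of $M^4-\sqrt3M^2+1$.
This polynomial is coprime to $M^4-1$. Therefore $M$ is not constant on $\Gamma$, and $\Gamma$ has no point with $M=M_*$.
So $\Gamma$ has an end at which $M\to M_*$ and $L$ tends to $0$ or $\infty$.
It follows that $\Gamma$ is none of the curves excluded in Lemma~\ref{lem:Wh}. It also follows that $(\tr b)^2$ tends to $\infty$ at this end, so it is not constant on $\Gamma$.
By the same lemma, the equation $F=0$ says that $\tr\lambda_b=\sqrt3$.

The set $E_{K_0}$ contains $(L',\omega^{\pm1})$ for all but finitely many $L'$. So, for all but finitely many points of $\Gamma$,
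the representation of Lemma~\ref{lem:Wh} has the same eigenvalues on the gluing torus as a representation of $K_0$.
Both are diagonalizable on that torus, so they can be glued. Hence $\Gamma\subset\{A^\circ_{\Wh(K_0)}=0\}$.

If infinitely many points of $\Gamma$ lay in $E_{\Wh(K_1)}$, then restriction would give representations of $K_1$ with meridional trace $\sqrt3$
and infinitely many longitudinal traces. Then $M^4-M^2+1$ would divide $A_{K_1}$, contrary to Theorem~\ref{thm:sharp}.
\end{proof}

\section{Examples and Questions}\label{sec:ex}

For $S=B$, the knots $D(S)$ and $N(S+H_1)$ are the square knot and $6_1$, so
\[
\delta_B(t)=(t^2-t+1)^2(2t-1)(t-2).
\]
By Theorem~\ref{thm:div} and Lemma~\ref{lem:root}, $A_{N(T)}$ always divides $(M^4-M^2+1)A_{N(B+T)}$.
By Theorem~\ref{thm:sharp}, this is the best statement that holds for all $T$.

Now let $S$ be the sum of the rational tangle $2/5$ and its mirror image. Then $D(S)=4_1\#4_1$.
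According to \cite[Section~4.1]{IMS}, the Alexander polynomial of $N(S+H_1)$ is either $(2t^2-2t+1)(t^2-2t+2)$ or $(3t-2)(2t-3)$.
So no root of $\delta_S$ is a root of unity, and $A_{N(T)}\mid A_{N(S+T)}$ whenever $N(T)$ is a knot.

In general $\delta_S(1)=\pm1$. So if $M-\zeta$ is lost in a tangle sum as in Theorem~\ref{thm:div}, the order of $\zeta^2$ is not a prime power.
We have realized only the smallest such order, namely $6$.

\begin{ques}
Does every order that is not a prime power occur, for some $S$ and $T$?
\end{ques}

The case raised by Agol~\cite{Agol} also remains open.

\begin{ques}
Suppose that $K_0\le K_1$ and that $K_0$ is hyperbolic. Must the factor of $A_{K_0}$ coming from the component of the discrete faithful representation divide $A_{K_1}$?
\end{ques}

\end{document}
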